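\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cat}[1]{\mathscr{#1}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{A direct construction of coalgebraic models for combinatorial model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ching and Riehl that the algebraically cofibrant objects of a combinatorial and simplicial model category form a Quillen equivalent combinatorial and simplicial model category. One elementary lemma, which restricts a coassociative map on a cell complex to its subcomplexes, supplies both local presentability and the generating (trivial) cofibrations. No limit theorem for accessible categories and no transfer theorem for weak factorization systems is used.
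\end{abstract}

\maketitle

Suppose that $\cat{A}$ is a combinatorial and simplicial model category, and that $c$ is a cofibrant replacement comonad on $\cat{A}$ which is simplicially enriched and preserves sufficiently filtered colimits. Write $\cat{A}_c$ for the category of $c$-coalgebras, or \emph{algebraically cofibrant objects}, and
\[ u : \cat{A}_c \rightleftarrows \cat{A} : c \]
for the forgetful and cofree functors. Ching and Riehl \cite[Theorem 2.5]{CR} proved that $\cat{A}_c$ is a combinatorial and simplicial model category, with cofibrations and weak equivalences created by $u$, and that this adjunction is a simplicial Quillen equivalence. The purpose of this paper is to prove their theorem directly from the small object argument.

The earlier proofs have three steps:
\begin{enumerate}
\item[(a)] $\cat{A}_c$ is locally presentable;
\item[(b)] its cofibrations, and its trivial cofibrations, are each generated by a set;
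\item[(c)] a map with the right lifting property against all cofibrations is a weak equivalence.
\end{enumerate}
In \cite{CR}, step (c) is done with bar resolutions. It is now known to take only a few lines, by the dual of Quillen's path object argument; see Hess, K\k{e}dziorek, Riehl and Shipley \cite[Theorem 2.2.1]{HKRS}, and Bourke and Henry \cite{BH}. This gives the simplest earlier proof that we know, and we keep that argument for (c).

What remains of the difficulty lies in (a) and (b). Step (a) is deduced in \cite{CR} from the limit theorem of Makkai and Par\'e \cite{MP}; it also follows from an analysis of inserters and equifiers going back to Ulmer, for which see \cite{Henry,Pos}. Step (b) is obtained, in \cite{CR} by way of \cite{BHKKRS} and likewise in \cite{BH}, from the theorem of Makkai and Rosick\'y \cite[Theorem 3.2, Remark 3.8]{MR}. The proof of that theorem uses Lurie's elimination of retracts \cite[A.1.5.12]{Lurie}, the rearrangement of cell complexes into directed good colimits \cite[4.11]{MRV}, and the descent of small complexes to a presentable base \cite[4.19]{MRV}. It then makes two back-and-forth constructions, one of them inside a transfinite recursion. The alternative route through algebraic weak factorization systems \cite{HKRS,GKR} gives an accessible model structure, but does not give generating sets.

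We obtain (a) and (b) together from Lemma~\ref{lem:restrict}. If a coalgebra is a retract of a cell complex $Z$, then its structure map and the retraction are both recorded by a single map $\sigma : Z \to cZ$ subject to a single equation, coassociativity. For each cell, fewer than $\kappa$ cells suffice to define $\sigma$ on it and to witness that equation, where $\kappa$ is a fixed cardinal. Any subcomplex closed under these choices therefore determines a coalgebra. The small closed subcomplexes give (a), and adjoining them one after another gives (b). Since the retraction is part of $\sigma$, there are no retracts to eliminate. Since the choices are made once for each cell, there is no back-and-forth construction. Since the domain of a cofibration is cut into cells as well, there is no base to descend.

Several ingredients come from elsewhere. Indexing cells by a poset is due to Lurie \cite[A.1.5]{Lurie}, and Lemma~\ref{lem:cells} is a simpler, undirected form of \cite[4.11]{MRV}. Families of closed subobjects are the method of Hill's lemma in module theory; see \cite{Sto}, and see \cite{CKR} for a recent approach to cellular generation through elementary submodels. Lemma~\ref{lem:split} is dual to a known fact about semialgebras for a monad \cite{Garner}. Our contribution is Lemma~\ref{lem:restrict} and the resulting proof of (a) and (b). All of these lemmas are proved below, and the proof of the main theorem quotes only textbook facts from \cite{AR} and \cite{Hovey}.

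\section{Cell complexes and coalgebras over an accessible comonad}

This section involves no homotopy theory. We fix an uncountable regular cardinal $\kappa$, a locally $\kappa$-presentable category $\cat{A}$, and a comonad $(c,\epsilon,\delta)$ on $\cat{A}$ that preserves $\kappa$-filtered colimits. As for any comonad, $u : \cat{A}_c \to \cat{A}$ creates colimits. A set is \emph{$\kappa$-small} if it has fewer than $\kappa$ elements.

For a set $I$ of maps, a \emph{relative $I$-cell complex} is a transfinite composite of pushouts of maps in $I$, and $\cof(I)$ is the class of retracts of these. In a locally presentable category, the small object argument shows that $\cof(I)$ is the left class of a weak factorization system, and that each of its members is a retract of a relative $I$-cell complex by maps fixing the domain \cite[2.1.14, 2.1.15]{Hovey}.

\begin{definition}
A \emph{presentation} is a diagram $D : T \to \cat{A}$ of $\kappa$-presentable objects, indexed by a poset in which each $\down t = \{s : s \leq t\}$ is $\kappa$-small. For a down-set $S \subseteq T$ we put
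\[ Z_S := \colim_{t \in S} D_t, \]
and we say that $D$ \emph{presents} $Z_T$.
\end{definition}

Every object has a presentation. Write it as a colimit of $\kappa$-presentable objects $A_j$ over a poset. Let $T$ consist of the indices $j$, now pairwise incomparable, and the pairs $(j,k)$ with $j<k$, each placed above $j$ and $k$. Setting $D_j = A_j$ and $D_{(j,k)} = A_k$ gives a diagram with the same cocones.

We use three properties of a presentation. The first two are seen by comparing cocones, and the third holds because $\kappa$-presentable objects are closed under $\kappa$-small colimits \cite[1.16]{AR}.
\begin{enumerate}
\item[(P1)] The functor $S \mapsto Z_S$ takes directed unions to colimits.
\item[(P2)] $Z_{U \cup S}$ is the pushout of $Z_U \leftarrow Z_{U \cap S} \to Z_S$.
\item[(P3)] If $S$ is $\kappa$-small, then $Z_S$ is $\kappa$-presentable.
\end{enumerate}

\begin{definition}
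A \emph{hull function} $F$ assigns to each $t \in T$ a $\kappa$-small down-set $F(t)$ containing $t$. A subset $S \subseteq T$ is \emph{$F$-closed} if $F(t) \subseteq S$ for all $t \in S$.
\end{definition}

The $F$-closed sets are down-sets, and are stable under unions and intersections. For $F(t) = \down t$ they are all the down-sets. The least $F$-closed set containing $t$ is reached by applying $F$ countably many times, so it is $\kappa$-small, because $\kappa$ is regular and uncountable. Hence the $\kappa$-small $F$-closed subsets $S$ of an $F$-closed set $R$ form a $\kappa$-directed poset with union $R$, and (P1) gives
\begin{equation} \label{eq:approx}
c^n Z_R \cong \colim_S \, c^n Z_S \qquad (n = 0,1,2).
\end{equation}
So a map from a $\kappa$-presentable object to $c^n Z_R$ factors through some $c^n Z_S$. Moreover, fewer than $\kappa$ equations between such factorizations, if they hold in $c^n Z_R$, all hold after enlarging $S$.

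\begin{lemma} \label{lem:cells}
Let $I$ be a set of maps between $\kappa$-presentable objects. Every relative $I$-cell complex has the form $Z_{T_0} \to Z_T$, for a presentation $D : T \to \cat{A}$ and a down-set $T_0$ with the following property: if $U \subseteq V$ are down-sets and $V \cap T_0 \subseteq U$, then $Z_U \to Z_V$ lies in $\cof(I)$.
\end{lemma}
\begin{proof}
Let the complex be $(Z^\alpha)_{\alpha \leq \gamma}$, where $Z^{\alpha+1}$ is obtained from $Z^\alpha$ by attaching $A_\alpha \to B_\alpha$ in $I$. Starting from any presentation of $Z^0$, indexed by $T_0$, we build presentations of the $Z^\alpha$, indexed by posets $T_\alpha$, each a down-set of the later ones. At limit stages we take unions and use (P1).

Given $T_\alpha$, use (\ref{eq:approx}) to factor the attaching map $A_\alpha \to Z_{T_\alpha}$ through $Z_{S_\alpha}$, for a $\kappa$-small down-set $S_\alpha$. Adjoin one element $t_\alpha$, lying above exactly the elements of $S_\alpha$, and put
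\[ D_{t_\alpha} := Z_{S_\alpha} \sqcup_{A_\alpha} B_\alpha. \]
This object is $\kappa$-presentable and equals $Z_{\down t_\alpha}$. By (P2), for any down-set $W$ containing $S_\alpha$ but not $t_\alpha$, the map $Z_W \to Z_{W \cup \{t_\alpha\}}$ is the pushout of $A_\alpha \to B_\alpha$ along $A_\alpha \to Z_{S_\alpha} \to Z_W$. Taking $W = T_\alpha$ shows that we have presented $Z^{\alpha+1}$.

Put $T = T_\gamma$. The down-sets $U \cup (V \cap T_\alpha)$ form a continuous chain from $U$ to $V$, in which each step adjoins $t_\alpha$ or nothing. So $Z_U \to Z_V$ is a transfinite composite of identities and pushouts of maps in $I$.
\end{proof}

To deal with retracts we drop the counit axiom from the definition of a coalgebra.

\begin{definition}
A map $\sigma : Z \to cZ$ is \emph{coassociative} if $c(\sigma)\sigma = \delta\sigma$, and we then call $(Z,\sigma)$ a \emph{semicoalgebra}. Given any maps $\sigma : Z \to cZ$ and $\sigma' : Z' \to cZ'$, a \emph{homomorphism} is a map $h : Z \to Z'$ with $\sigma' h = c(h)\sigma$.
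\end{definition}

\begin{lemma} \label{lem:split}
For a semicoalgebra $(Z,\sigma)$, the map $e = \epsilon\sigma$ is idempotent. Splitting it defines a functor $Z \mapsto \overline{Z}$ from semicoalgebras to $\cat{A}_c$, which fixes coalgebras, and $u\overline{Z}$ is a natural retract of $Z$.
\end{lemma}
\begin{proof}
Composing the equation $c(\sigma)\sigma = \delta\sigma$ with $\epsilon_{cZ}$ and with $c(\epsilon_Z)$ gives
\[ \sigma e = \sigma = c(e)\sigma. \]
In particular $e^2 = \epsilon\sigma e = e$. Write $e = ir$ with $ri = 1$, and put $\overline{\sigma} = c(r)\sigma i$. The displayed equations show that $r$ and $i$ are homomorphisms. Then $\overline{\sigma}$ is coassociative because $r$ is an epimorphism, and it is counital because $\epsilon\overline{\sigma} = rei = 1$. A homomorphism $h : Z \to Z'$ satisfies $e'h = he$, so $\overline{h} = r'hi$ is functorial in $h$, and $i$ and $r$ are natural. For a coalgebra, $e = 1$.
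\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:restrict}
Let $D : T \to \cat{A}$ be a presentation and $T_0 \subseteq T$ a down-set. Suppose that $Z_{T_0}$ and $Z_T$ are semicoalgebras and that $Z_{T_0} \to Z_T$ is a homomorphism. Then there are a hull function $H$, for which $T_0$ is closed, and a semicoalgebra structure $\sigma_S$ on $Z_S$ for each $H$-closed $S$, such that all the maps $Z_S \to Z_{S'}$ for $S \subseteq S'$ are homomorphisms, and $\sigma_{T_0}$ and $\sigma_T$ are the given structures.
\end{lemma}
\begin{proof}
Put $R(t) = T_0$ if $t \in T_0$, and $R(t) = T$ otherwise, and let $\rho_t$ be the given structure on $Z_{R(t)}$. We apply (\ref{eq:approx}) three times. Each set chosen for $t$ will lie in $R(t)$, so that $T_0$ is closed for each hull function that we construct.

First, for each $t$ choose a $\kappa$-small down-set $F(t) \subseteq R(t)$ containing $t$, and a map $\phi_t : D_t \to cZ_{F(t)}$ that lifts
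\[ D_t \longrightarrow Z_{R(t)} \xrightarrow{\ \rho_t\ } cZ_{R(t)}. \]

Second, let $s \leq t$. Then $R(s) \subseteq R(t)$, and $Z_{R(s)} \to Z_{R(t)}$ is a homomorphism. So $\phi_s$ and the restriction of $\phi_t$ to $D_s$ agree in $cZ_{R(t)}$. As $\down t$ is $\kappa$-small, there is a $\kappa$-small down-set $G(t) \subseteq R(t)$, containing $F(s)$ for all $s \leq t$, such that all these pairs agree in $cZ_{G(t)}$. For a $G$-closed set $S$, the maps $\phi_t$ with $t \in S$ now form a cocone with vertex $cZ_S$, and so define
\[ \sigma_S : Z_S \to cZ_S. \]
Restricting to each $D_t$ shows that the maps $Z_S \to Z_{S'}$ are homomorphisms, and that $\sigma_{T_0}$ and $\sigma_T$ are the given structures.

Third, for a $G$-closed set $S$ containing $t$, consider the restrictions of $c(\sigma_S)\sigma_S$ and $\delta\sigma_S$ to $D_t$. These are two maps $D_t \to c^2Z_S$, and enlarging $S$ to $S'$ composes both with $c^2Z_S \to c^2Z_{S'}$. They agree for $S = R(t)$, so they agree for some $\kappa$-small $G$-closed set $H(t) \subseteq R(t)$ containing $t$. An $H$-closed set $S$ is the union of the $H(t)$ with $t \in S$. It is therefore $G$-closed, and $\sigma_S$ is coassociative because the equation holds on every $D_t$.
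\end{proof}

We can now carry out steps (a) and (b).

\begin{theorem} \label{thm:generation}
The category $\cat{A}_c$ is locally $\kappa$-presentable. If $I$ is a set of maps between $\kappa$-presentable objects of $\cat{A}$, then
\[ u^{-1}\cof(I) = \cof(I_c), \]
where $I_c$ is a set of representatives for the isomorphism classes of coalgebra maps $g$ such that $ug$ lies in $\cof(I)$ and has $\kappa$-presentable domain and codomain.
\end{theorem}
\begin{proof}
In the situation of Lemma~\ref{lem:restrict}, we have coalgebras $Y_S := \overline{Z_S}$, functorial in the $H$-closed set $S$, and $uY_S$ is a natural retract of $Z_S$. A retract of a colimit cocone is a colimit cocone, and $u$ reflects colimits. So, for $H$-closed sets, (P1) and (P2) hold for the $Y_S$ in $\cat{A}_c$, and (P3) holds for the $uY_S$.

Given a coalgebra $Y$, choose a presentation of $uY$ and apply Lemma~\ref{lem:restrict} with $T_0 = \emptyset$. Then $Y = Y_T$ is the $\kappa$-directed colimit of the $Y_S$ with $S$ $\kappa$-small and $H$-closed. Up to isomorphism there is only a set of coalgebras $P$ with $uP$ $\kappa$-presentable. Each is $\kappa$-presentable in $\cat{A}_c$, because $\cat{A}_c(P,-)$ is an equalizer of the functors $\cat{A}(uP,u-)$ and $\cat{A}(uP,cu-)$, both of which preserve $\kappa$-filtered colimits. Since $\cat{A}_c$ is cocomplete, it is locally $\kappa$-presentable.

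As $u$ preserves colimits, it takes $\cof(I_c)$ into $\cof(I)$. Conversely, let $f : X \to Y$ be a coalgebra map with $uf \in \cof(I)$, and let $y$ be the structure map of $Y$. There are a relative $I$-cell complex $j : uX \to Z$ and maps $i : uY \to Z$ and $r : Z \to uY$ with $ri = 1$ and $j = i \circ uf$. Put
\[ \sigma := c(i)\, y\, r : Z \to cZ. \]
Then $c(\sigma)\sigma = c^2(i)\,c(y)\,y\,r = c^2(i)\,\delta\, y\, r = \delta\sigma$. Also $i$, and hence $j$, is a homomorphism. Since $\epsilon\sigma = ir$ and $c(r)\sigma i = y$, we may identify $\overline{Z}$ with $Y$ and $\overline{j}$ with $f$. Write $j$ as $Z_{T_0} \to Z_T$ by Lemma~\ref{lem:cells}, and apply Lemma~\ref{lem:restrict}. Then $f$ is the map $Y_{T_0} \to Y_T$.

List the $\kappa$-small $H$-closed sets as $(S_\alpha)_{\alpha<\gamma}$, and put $U_\alpha = T_0 \cup \bigcup_{\beta<\alpha} S_\beta$. By (P1), $f$ is the transfinite composite of the maps $Y_{U_\alpha} \to Y_{U_{\alpha+1}}$. By (P2), each of these is a pushout of
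\[ g_\alpha : Y_{U_\alpha \cap S_\alpha} \to Y_{S_\alpha}. \]
The map $ug_\alpha$ has $\kappa$-presentable domain and codomain by (P3). It is a retract of $Z_{U_\alpha \cap S_\alpha} \to Z_{S_\alpha}$, which lies in $\cof(I)$ by Lemma~\ref{lem:cells} because $T_0 \subseteq U_\alpha$. So $g_\alpha$ is isomorphic to a member of $I_c$, and $f$ is a relative $I_c$-cell complex.
\end{proof}

\section{The left-induced model structure on coalgebras}

From now on $\cat{A}$ is a combinatorial and simplicial model category. A comonad $c$ on $\cat{A}$ is \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. It is a \emph{cofibrant replacement comonad} if each $cA$ is cofibrant and each $\epsilon : cA \to A$ is a weak equivalence.

Given an accessible comonad $c$, choose sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations for $\cat{A}$. For any large enough uncountable regular $\kappa$, the category $\cat{A}$ is locally $\kappa$-presentable, $c$ preserves $\kappa$-filtered colimits, and the maps in $I$ and $J$ have $\kappa$-presentable domains and codomains. So Theorem~\ref{thm:generation} applies to both $I$ and $J$. In particular $\cat{A}_c$ is locally presentable. It follows that $\cat{A}_c$ is complete \cite[1.28]{AR} and, by the special adjoint functor theorem and \cite[1.58]{AR}, that its colimit-preserving endofunctors have right adjoints.

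The simplicial structure on $\cat{A}_c$ is the standard one. We recall its construction.

\begin{lemma} \label{lem:simplicial}
If $c$ is accessible and simplicially enriched, then $\cat{A}_c$ is enriched, tensored and cotensored over simplicial sets, $u$ preserves tensors, and the adjunction $u \dashv c$ is simplicial.
\end{lemma}
\begin{proof}
The enrichment of the comonad amounts to natural maps $\theta : cA \otimes K \to c(A \otimes K)$ that are unital and associative in $K$ and compatible with $\epsilon$ and $\delta$. So if $X$ is a coalgebra with structure map $x$, then $\theta \circ (x \otimes K)$ makes $uX \otimes K$ into a coalgebra $X \otimes K$, and we have $X \otimes \Delta^0 \cong X$ and $(X \otimes K) \otimes L \cong X \otimes (K \times L)$. This action preserves colimits in each variable, because $u$ creates them.

The mapping space $\Hom_c(X,Y) \subseteq \Hom(uX,uY)$ has as its $n$-simplices the coalgebra maps $X \otimes \Delta^n \to Y$. Writing $K$ as a colimit of simplices gives $\cat{A}_c(X \otimes K,Y) \cong \sSet(K,\Hom_c(X,Y))$. The functor $- \otimes K$ has a right adjoint, which is the cotensor. Replacing $X$ by $X \otimes \Delta^n$ in these two adjunctions, and in $u \dashv c$, shows that all three are simplicial.
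\end{proof}

\begin{definition} \label{def:classes}
The \emph{cofibrations} and \emph{weak equivalences} of $\cat{A}_c$ are the maps that $u$ takes to cofibrations and to weak equivalences, respectively.
\end{definition}

\begin{theorem}[Ching--Riehl] \label{thm:main}
Let $c$ be an accessible, simplicially enriched cofibrant replacement comonad on a combinatorial and simplicial model category $\cat{A}$. With the classes of Definition~\ref{def:classes}, $\cat{A}_c$ is a combinatorial and simplicial model category in which every object is cofibrant, and $u \dashv c$ is a simplicial Quillen equivalence.
\end{theorem}
\begin{proof}
For each coalgebra $X$, the object $uX$ is a retract of $cuX$, so $\emptyset \to X$ is a cofibration. Since $u$ preserves tensors and pushouts, the pushout-product axiom for $\cat{A}$ implies the same axiom for the classes of Definition~\ref{def:classes}. The weak equivalences also inherit the 2-out-of-3 property and closure under retracts.

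By Theorem~\ref{thm:generation}, the cofibrations form the class $\cof(I_c)$, and the cofibrations that are weak equivalences form the class $\cof(J_c)$. In this situation the recognition theorem \cite[2.1.19]{Hovey} says that $I_c$ and $J_c$ generate a model structure with the given weak equivalences, provided that every map $p : X \to Y$ with the right lifting property against all cofibrations is a weak equivalence.

Lifting against $\emptyset \to Y$ gives a section $q$ of such a map $p$. By the pushout-product axiom, $X \sqcup X \to X \otimes \Delta^1$ is a cofibration, and its two components $i_0,i_1$ are weak equivalences. So there is a lift $h$ in the square
\[ \xymatrix@C=3pc{
X \sqcup X \ar[rr]^-{(1,\,qp)} \ar[d]_{(i_0,i_1)} && X \ar[d]^{p} \\
X \otimes \Delta^1 \ar[r] \ar@{-->}[urr]^{h} & X \ar[r]_{p} & Y.
} \]
As $hi_0 = 1$, the map $h$ is a weak equivalence, and hence so is $hi_1 = qp$. Since $pq = 1$, the map $p$ is a retract of $qp$, so it too is a weak equivalence.

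Thus $\cat{A}_c$ is a combinatorial model category. It is simplicial by Lemma~\ref{lem:simplicial} and the pushout-product axiom, and $u \dashv c$ is a simplicial Quillen adjunction. Finally, the transpose of a coalgebra map $g : X \to cA$ is $\epsilon \circ ug : uX \to A$. Because $\epsilon$ is a weak equivalence, $g$ is a weak equivalence exactly when its transpose is. This is the condition for a Quillen equivalence.
\end{proof}

\section{Models in which every object is cofibrant}

The proof of Theorem~\ref{thm:main} uses nothing about how $c$ is constructed. For completeness we recall, following \cite{CR}, where such comonads come from and what the theorem then gives.

The enriched algebraic small object argument, applied to the generating cofibrations of a combinatorial and simplicial model category, produces a simplicially enriched cofibrant replacement comonad \cite[Theorem 13.2.1, Corollary 13.2.4]{Riehl}. It is built by iterated colimits and tensors from the functors
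\[ (X \to Y) \longmapsto \Hom(A,X) \times_{\Hom(A,Y)} \Hom(B,Y), \]
one for each generator $A \to B$. These functors preserve $\lambda$-filtered colimits once all the objects $A \otimes \Delta^n$ and $B \otimes \Delta^n$ are $\lambda$-presentable. So this comonad is accessible, and Theorem~\ref{thm:main} applies to it.

\begin{corollary}[Ching--Riehl]
If a model category $\cat{C}$ is connected to a combinatorial one by a zigzag of Quillen equivalences, then it receives a left Quillen equivalence from a combinatorial and simplicial model category in which every object is cofibrant.
\end{corollary}
\begin{proof}
By Dugger's results \cite[1.1]{Dugger} and \cite[6.5]{DuggerU}, there is a left Quillen equivalence $\cat{A} \to \cat{C}$ with $\cat{A}$ combinatorial and simplicial. Precompose it with $u : \cat{A}_c \to \cat{A}$.
\end{proof}

\end{document}
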